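# Optimal moment condition, rate and range in the annealed local limit theorem for Sinai's walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the annealed probability $\mathbb P(S_n=z)$ for Sinai's random walk. Devulder determined it up to an error $o((\log n)^{-2})$ in uniformly elliptic environments. We prove the same local limit theorem, with an explicit error, whenever the increments of the potential are centered with finite variance. If they have a third moment, the error is $O((\log n)^{-3})$, and the relative error vanishes throughout $|z|=o((\log n)^3)$. We show that the two moment conditions, the rate and the range are all optimal. The proof compares a killed Markov chain, built from hitting times, with the heat equation.

## 1. Introduction and statement of the main results

### 1.1. Presentation of the model

Let $\omega=(\omega_x)_{x\in\mathbb Z}$ be i.i.d. with values in $]0,1[$, with law $\mathsf P$ and expectation $\mathsf E$. Given $\omega$, let $P_\omega^x$ be the law of the Markov chain $(S_n)_{n\ge0}$ which starts at $x$ and jumps from $y$ to $y+1$ with probability $\omega_y$, and to $y-1$ otherwise. The annealed law is $\mathbb P=\mathsf E[P^0_\omega(\cdot)]$.

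Put $\rho_x=(1-\omega_x)/\omega_x$ and $\xi_x=\log\rho_x$, and let $\xi$ be an independent copy of $\xi_0$. Solomon [17] proved that the walk is almost surely recurrent when $\mathsf E\xi=0$. Our only standing hypothesis is
$$\mathsf E\xi=0,\qquad 0<\sigma^2:=\mathsf E\xi^2<\infty. \tag{1.1}$$
When $\xi$ is also bounded (uniform ellipticity), Sinai [16] showed that $\sigma^2S_n/(\log n)^2$ converges in law under $\mathbb P$. Kesten [14] and Golosov [12] found the limiting density,
$$\varphi_\infty(x)=\frac2\pi\sum_{i\ge0}\frac{(-1)^i}{2i+1}\,e^{-(2i+1)^2\pi^2|x|/8},$$
which lies between two positive multiples of $e^{-\pi^2|x|/8}$. Write
$$\Phi_n(z)=\frac{2\sigma^2}{(\log n)^2}\,\varphi_\infty\Big(\frac{\sigma^2z}{(\log n)^2}\Big).$$
For bounded $\xi$, Devulder [10, Theorem 1.1] proved that $\mathbb P(S_n=z)=\Phi_n(z)+o((\log n)^{-2})$ uniformly in $z\in2\mathbb Z+n$. This gives $\mathbb P(S_n=z)\sim\Phi_n(z)$ for $z=O((\log n)^2)$.

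### 1.2. Main results

For $h\ge1$, let
$$\delta(h)=\mathsf E\big[\xi^2\min(1,|\xi|/h)\big].$$
Under (1.1), $\delta(h)$ decreases to $0$, while $h\delta(h)$ is positive and nondecreasing.

**Theorem 1.1.** *Assume (1.1). There is a constant $C$, depending only on the law of $\xi$, such that for all $n\ge3$ and $z\in2\mathbb Z+n$,*
$$\Big|\frac{\mathbb P(S_n=z)}{\Phi_n(z)}-1\Big|\le C\theta e^{C\theta},\qquad\text{where }\theta=\delta(\log n)\Big(1+\frac{|z|}{(\log n)^2}\Big).$$

For large $n$, the exponential decay of $\varphi_\infty$ absorbs the factor $e^{C\theta}$. Also $\delta(h)\le h^{-a}\mathsf E|\xi|^{2+a}$ for $0<a\le1$. So we get:

**Corollary 1.2.** *Under (1.1),*
$$\sup_{z\in2\mathbb Z+n}|\mathbb P(S_n=z)-\Phi_n(z)|=O\Big(\frac{\delta(\log n)}{(\log n)^2}\Big)=o\big((\log n)^{-2}\big).$$
*If $\mathsf E|\xi|^{2+a}<\infty$ with $0<a\le1$, this supremum is $O((\log n)^{-2-a})$, and $\mathbb P(S_n=z)\sim\Phi_n(z)$ uniformly for $z\in 2\mathbb Z+n$ with $|z|=o((\log n)^{2+a})$.*

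The case $a=1$ includes all the environments of [10]. The next theorem shows that these conclusions are sharp.

**Theorem 1.3.** *Assume that $\xi$ is integrable, centered and not a.s. zero.*

*(i) If $\mathbb P(S_{2n}=0)=O((\log n)^{-2})$, then $\sigma^2<\infty$.*

*(ii) If $\sigma^2<\infty$ and $\mathbb P(S_{2n}=0)-\Phi_{2n}(0)=O((\log n)^{-3})$, then $\mathsf E|\xi|^3<\infty$.*

*(iii) If $\xi$ is uniform on $\{-b,b\}$ with $b$ large enough, then $\mathbb P(S_{2n}=0)-\Phi_{2n}(0)$ is not $o((\log n)^{-3})$.*

*(iv) If $\mathsf E|\xi|^3<\infty$, there is no $c>0$ such that $\mathbb P(S_n=z)\sim\Phi_n(z)$ uniformly for $z\in 2\mathbb Z+n$ with $|z|\le c(\log n)^3$.*

Part (iv) holds for every law with a third moment, whereas (iii) shows optimality of the rate by examples. We do not determine the ratio $\mathbb P(S_n=z)/\Phi_n(z)$ when $|z|$ is of order $(\log n)^3$.

The closest earlier result is that of [10], whose proof relies on a decomposition of the potential into slopes and on a coupling. For Brox's diffusion, Chen and Wang [1] bound the annealed on-diagonal heat kernel up to powers of $\log\log t$. Hu and Shi [13] obtain annealed moderate deviations for that diffusion on the logarithmic scale; see Comets and Popov [4] for quenched results. Laplace transforms in time are used in the physics literature, for instance by Comtet and Dean [5].

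The return probability is a moment of the density of states, so the case $z=0$ is related to Dyson's singularity. For random hopping models this singularity was established by Kotowski and Virág [15], and with a cubic logarithmic error by De Moor, Sadel and Schulz-Baldes [6].

Our auxiliary Markov chain is the Derrida–Hilhorst recursion [9]. It is studied as a random walk between two soft walls, in connection with Lyapunov exponents, by Giacomin and Greenblatt [11] and in [3, 7]. The asymptotics of $\gamma$ in Lemma 2.3 is known from these works and from Collin [2], under various hypotheses. The concave functions used for Lemma 2.4 are adapted from a construction in Denisov and Wachtel [8, Appendix A]. We prove everything we use, except Solomon's recurrence criterion.

### 1.3. Organization of the proof and of the paper

Section 2 expresses the law of the walk at a geometric time through a killed Markov chain on an interval. Section 3 proves the local limit theorem at geometric times. Section 4 passes to deterministic times and proves Theorem 1.1. Section 5 proves Theorem 1.3. The proofs of three technical lemmas are postponed to Section 6.

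Replacing $\omega_x$ by $1-\omega_{-x}$ changes $S$ into $-S$ and $\xi$ into $-\xi$. We therefore take $z\ge0$.

## 2. Hitting times and an auxiliary Markov chain

Throughout, $h$ is large, and
$$\varepsilon=e^{-h},\qquad s=\sqrt{1-\varepsilon},\qquad\delta=\delta(h),\qquad N=\lceil h^2\rceil,\qquad L(y)=1-y/h.$$
The constants $c,C>0$ depend only on the law of $\xi$ and may change from line to line. In particular $1/h\le C\delta$. We write $\|\cdot\|$ for the supremum norm on $[0,h]$, $\mu\phi=\int\phi\,d\mu$, and $\check\psi(y)=\psi(h-y)$. Subsections 2.1 and 2.2 use only $\mathsf E\xi=0$.

### 2.1. Definition of the chain

Let $\tau(x)=\inf\{m\ge0:S_m=x\}$ and $\mathcal F_x=\sigma(\omega_i,\ i\le x)$. Define
$$w_x=1-E^x_\omega[s^{\tau(x+1)+1}],\qquad\tilde w_x=1-E^x_\omega[s^{\tau(x-1)+1}].$$
Both lie in $]\varepsilon,1[$. The first is $\mathcal F_x$-measurable, and the second depends only on $(\omega_i)_{i\ge x}$. Since the exponents are even, $w_x$ is a nonnegative, nondecreasing and concave function of $\varepsilon$. Conditioning on the first step gives
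$$1-w_x=\frac{1-\varepsilon}{1+\rho_xw_{x-1}},\qquad1-\tilde w_x=\frac{1-\varepsilon}{1+\tilde w_{x+1}/\rho_x}.\tag{2.1}$$
Set
$$q(x)=\log(1+e^{-x}),\qquad p(x)=q(h-x),\qquad f(x)=x+q(x)-p(x).$$
The function $f$ increases from $\mathbb R$ onto $]0,h[$. It satisfies $f(h-x)=h-f(x)$, and $f(x)$ lies between $x$ and $h/2$. By (2.1), the variables $Y_x=h+\log w_x$ and $\tilde Y_x=h+\log\tilde w_x$ satisfy
$$Y_x=f(Y_{x-1}+\xi_x),\qquad\tilde Y_x=f(\tilde Y_{x+1}-\xi_x).$$
Thus $(Y_x)$ is a stationary Markov chain. Let $\nu$ be the law of $Y_0$. Every estimate below has a counterpart for $\tilde Y$, with $-\xi$ in place of $\xi$.

On $[0,h]$, define
$$\Pi\phi(y)=\mathsf E\,\phi(f(y+\xi)),\qquad Q\phi=\Pi\big[(1-e^{\,\cdot\,-h})\phi\big],\qquad G=\sum_{m\ge0}Q^m.$$
So $Q$ is the kernel of the chain killed with probability $w_x$ at time $x$, and $Q1\le1-\varepsilon$. Both $\Pi$ and $Q$ preserve nonnegative nonincreasing functions. We also need
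$$\eta:=\nu-\nu Q=e^{y-h}\nu(dy),\qquad\text{which satisfies }\sum_{m\ge0}\eta Q^m=\nu.$$

If $Y\sim\nu$ is independent of $\xi$ and $X=Y+\xi$, stationarity gives
$$\mathsf E[\phi(X)-\phi(Y)]=\mathsf E[\phi(X)-\phi(f(X))]\tag{2.2}$$
whenever $\phi(X)$ is integrable. Taking $\phi(x)=x$, we can define $\gamma=\gamma(h):=\mathsf Eq(X)=\mathsf Ep(X)$.

### 2.2. The walk at a geometric time

For $z\ge0$, let
$$W_z=\prod_{x=-z}^{-1}(1-w_x)=E_\omega^{-z}[s^{\tau(0)+z}],\qquad K=\varepsilon\sum_{m\ge0}s^mP^0_\omega(S_m=0).$$
By translation invariance, $\mathbb P(S_n=z)=\mathsf E[P^{-z}_\omega(S_n=0)]$. The strong Markov property then gives
$$g_h(z):=\mathsf E[W_zK]=\varepsilon\sum_{n\ge0}s^{n+z}\,\mathbb P(S_n=z).\tag{2.3}$$
Decomposing into excursions from $0$, we get $K=\varepsilon/(\omega_0\tilde w_1+(1-\omega_0)w_{-1})\le1$. Hence $K=J_0+\tilde J_0$, where
$$J_x=\frac{\varepsilon}{\tilde w_{x+1}+\rho_xw_{x-1}},\qquad\tilde J_x=\frac{\varepsilon}{w_{x-1}+\tilde w_{x+1}/\rho_x}.$$
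Finally, put
$$k(y)=\mathsf E\frac1{e^{\tilde Y_1}+e^{y+\xi_0}},\qquad H(y)=\mathsf E\frac{1}{1+e^{y+\xi_0-\tilde Y_1}},\qquad j(z)=\mathsf E[W_zJ_0]=\nu Q^zk.$$

**Lemma 2.1.** *(i) $(1-Q)H=k$, and so $j(z)=\eta Q^zH$.*

*(ii) $g_h(z)=j(z)+j((z-1)_+)+O(\varepsilon\,\mathsf EW_{(z-1)_+})$.*

*(iii) $-\gamma'(h)=g_h(0)/2+O(\varepsilon)$.*

**Proof.** Put $A=\rho_0w_{-1}$ and $\tilde A=\tilde w_2/\rho_1$. By (2.1), $(1-w_0)A=w_0-\varepsilon$ and $(1-\tilde w_1)\tilde A=\tilde w_1-\varepsilon$. Therefore
$$(1-w_0)(\tilde w_1+A)=w_0+\tilde w_1-w_0\tilde w_1-\varepsilon=(1-\tilde w_1)(w_0+\tilde A).\tag{2.4}$$

(i) Let $\pi_x=\tilde w_{x+1}/(\tilde w_{x+1}+\rho_xw_{x-1})$. Since $\pi_1=\tilde A/(w_0+\tilde A)$, (2.4) gives $\pi_0-(1-w_0)\pi_1=J_0$. This remains true when $w_{-1}$ is replaced by any $e^{y-h}$ and $w_0$ is defined from it by (2.1). Integrating over $(\omega_i)_{i\ge0}$ gives $H-QH=k$.

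(ii) A shift of (2.4) reads $(1-w_{-1})\tilde J_0=(1-\tilde w_0)J_{-1}$. Moreover $\tilde w_0J_{-1}\le\varepsilon$ and $w_{-1}\tilde J_0\le\varepsilon$. By stationarity, $\mathsf E[W_z\tilde J_0]$ thus equals $j((z-1)_+)$ up to the stated error.

(iii) This is a form of the Thouless formula. Let $d_x=\varepsilon\,\partial_\varepsilon\log w_x$, which lies in $[0,1]$ by concavity. Since $\gamma=\mathsf E\log(1+A)$, we have $-\gamma'(h)=\mathsf E[d_{-1}A/(1+A)]$. From $w_0=(\varepsilon+A)/(1+A)$ and (2.4),
$$d_0=\frac1{\varepsilon+A}\Big(\varepsilon+\frac{(1-\varepsilon)A}{1+A}d_{-1}\Big),\qquad1-\pi_1=\frac{(\varepsilon+A)(1-\tilde w_1)}{(1-\varepsilon)(\tilde w_1+A)}.$$
Multiplying these, we obtain
$$(1-\pi_1)d_0-(1-\pi_0)d_{-1}=\frac{(1-\tilde w_1)J_0}{1-\varepsilon}-\frac{A}{1+A}d_{-1}.$$
The left side is centered by stationarity. So $-\gamma'(h)=j(0)+O(\varepsilon)$, and (ii) concludes. $\square$

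### 2.3. Estimates for the chain

We now assume (1.1). The effect of a wall at distance $y\ge0$ is measured by the nonincreasing functions
$$\alpha(y)=e^{-y/4}+\mathsf E[|\xi|;|\xi|>y/2],\qquad\beta(y)=e^{-y/4}+\mathsf E[\xi^2;|\xi|>y/2].$$
Fubini's theorem and Markov's inequality give $\alpha\le C\beta$ and
$$\sum_{i\ge0}\alpha(i)<\infty,\qquad\sum_{0\le i\le h}\big(i\alpha(i)+\beta(i)\big)\le Ch\delta,\qquad\alpha(h/8)\le C\delta/h.\tag{2.5}$$
For $X=y\pm\xi$, splitting according to whether $|\xi|\le y/2$ gives
$$\mathsf E[q(X)+e^{-X_+/2}]\le C\alpha(y),\qquad\mathsf E\big[q(X)(|X|+q(X))+e^{-X_+/2}\big]\le C\beta(y).\tag{2.6}$$
The next three lemmas are proved in Section 6.

**Lemma 2.2.** *For every interval $I$ of length $1$, $y\in[0,h]$ and $m\ge1$,*
$$\sum_{i<m}\Pi^i(y,I)\le C(\sqrt m+m/h),\qquad\nu(I)\le C/h.$$
*If $\psi\ge0$ is nonincreasing and $0\le m\le8N$, then $\|\Pi^m\psi\|\le C(m+1)^{-1/2}\sum_{0\le i\le h}\psi(i)$.*

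**Lemma 2.3.** *We have $\gamma=\frac{\sigma^2}{2h}(1+O(\delta))$, and $\nu(]y,h])=L(y)+O(\delta)$ uniformly in $y\in[0,h]$.*

**Lemma 2.4.** *We have $\|G\check\alpha\|\le Ch\delta$ and $G1\le Ch^2(L+\delta)$.*

We apply these first to $H$, $k$ and $K$. We can write $H(y)=\mathsf P(\tilde Y_1>y+\xi_0+Z)$ with an independent logistic variable $Z$, so Lemma 2.3 applies. By Lemma 2.2, $\mathsf E[(e^{\tilde Y_1}+e^x)^{-1}]\le Ce^{-x_+/2}/h$ for every real $x$. Also $\tilde w_1/\rho_0\ge\tilde w_0-\varepsilon$, so that $\tilde J_0\le2/(e^{Y_{-1}}+e^{\tilde Y_0})$. With (2.6), we obtain
$$\|H-L\|\le C\delta,\qquad k\le C\alpha/h,\qquad\mathsf E[K\mid\mathcal F_{-1}]\le C\alpha(Y_{-1})/h.\tag{2.7}$$

### 2.4. A corrector for the killing wall

Let
$$\zeta(x)=p(x)-(h-f(x))e^{f(x)-h},\qquad\bar\zeta(y)=\mathsf E\zeta(y+\xi),\qquad\bar q(y)=\mathsf Eq(y+\xi).$$
Since $f(x)\le\max(x,h/2)$, we have $(h-f(x))e^{f(x)-h}\le C(e^{-(h-x)_+/2}+e^{-h/4})$. So (2.6) gives
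$$\Pi\big[(h-\cdot)e^{\,\cdot\,-h}\big]+|\bar\zeta|\le C\check\alpha.\tag{2.8}$$
Since $\mathsf E\xi=0$, we have $h(QL-L)=\bar\zeta-\bar q$. Define $D=G\bar\zeta/h$ and $U=L+D$. By Lemma 2.4,
$$\|D\|\le C\delta,\qquad(1-Q)U=\bar q/h,\qquad\eta U=\nu\bar q/h=\gamma/h.\tag{2.9}$$
In particular $U=G\bar q/h\ge0$, $QU\le U$, and $U\ge1/3$ on $[0,h/2]$. Let $Q_\circ\phi=\mathbf 1_{]h/2,h]}\,Q\phi$. Optional stopping bounds the probability that the killed chain reaches the lower half of the interval:
$$\sum_{m\ge0}Q_\circ^m\mathbf 1_{[0,h/2]}\le3U.\tag{2.10}$$

## 3. Local limit theorem at a geometric time

**Outline.** We have to compute $\eta Q^zH$. On the scale $h$, the kernel $Q$ resembles Brownian motion reflected at $0$ and killed at $h$, and we first compare $Q^tH$ uniformly with a solution of the heat equation. This is not enough, because $\eta$ lives near $h$, where that solution is of order $1/h$. The corrector $D$ and (2.10) provide the missing precision.

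### 3.1. Comparison with the heat equation

Let $\Lambda=\pi^2\sigma^2/(8h^2)$ and $\phi_i(x)=\cos((2i+1)\pi x/(2h))$. We use two kinds of solutions of $\partial_tv=\frac{\sigma^2}2v''$ on $\mathbb R$, each with a length scale $\ell_t$:

**(a)** $v_t=\sum_{i\ge0}\frac{8}{\pi^2(2i+1)^2}e^{-(2i+1)^2\Lambda t}\phi_i$, with $\ell_t=\min(\max(\sqrt t,1),h)$;

**(b)** $v_t=e^{-(2i+1)^2\Lambda t}\phi_i$ for a fixed $i$, with $\ell_t=h$. In this case constants may depend on $i$.

Set $a_t=-hv_t'(h)$. In case (a), $v_0$ is the triangle wave equal to $L$ on $[0,h]$, and $a_t=2\varphi_\infty(\sigma^2t/h^2)$.

In both cases $v_t(h)=0$. For $t\ge1$, and also for $t\ge0$ in case (b), we have $v_t'(0)=0$ and
$$\begin{gathered}|v_t|+h|v_t'|+h\ell_t|v_t''|\le Ce^{-\Lambda t}\quad\text{on }\mathbb R,\\ |v_t^{(m)}(x)|\le\frac{Ce^{-\Lambda t}\,\ell_t}{h(\ell_t+|x|)^m}\quad\text{for }|x|\le\tfrac{3h}2,\ m=2,3,4.\end{gathered}\tag{3.1}$$
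Moreover, for all $t>0$,
$$|a_t|+h^2|\partial_ta_t|\le Ce^{-\Lambda t}.\tag{3.2}$$
In case (b), and for $t\ge h^2$ in case (a), these bounds follow from the Fourier series. For $t\le h^2$ in case (a), use $|v_t|\le 1$, $|v_t'|\le1/h$ and $v_t''(x)=-\frac2h\sum_{i\in\mathbb Z}(-1)^i\mathfrak g_t(x-2ih)$, where $\mathfrak g_t$ is the centered Gaussian density of variance $\sigma^2t$.

By (3.1), the function $R_t(x)=v_t(x)-a_tL(x)$ satisfies, for the same $t$,
$$R_t(h)=0,\qquad|R_t'(x)|\le Ce^{-\Lambda t}|x-h|/h^2\quad(x\in\mathbb R).\tag{3.3}$$
On $[0,h]$, define $\hat v_t=v_t+a_tD=a_tU+R_t$ and $r_t=Q\hat v_t-\hat v_{t+1}$.

**Lemma 3.1.** *For integers $t\ge0$ and $y\in[0,h]$,*
$$|r_t(y)|\le Ce^{-\Lambda t}\Big[\frac{\delta}{(\ell_t+y)^2}+\frac1h\min\Big(\alpha(y),\frac{\beta(y)}{\ell_t}\Big)+\frac{\beta(h-y)}{h^2}\Big].\tag{3.4}$$
*Moreover, for $0\le m\le N$,*
$$\|Q^m\hat v_t-\hat v_{t+m}\|\le C\delta e^{-\Lambda t}.\tag{3.5}$$

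**Proof.** In case (a) with $t=0$, we have $\hat v_0=U$ and $r_0=-\bar q/h+(v_0-v_1)+(1-a_1)D$. On $[0,h]$, $|v_0-v_1|(y)\le Ce^{-cy^2}/h$. So $|r_0|\le C\alpha/h+C\delta/h^2$, which implies (3.4).

In all other cases (3.1) is available. We omit the common factor $e^{-\Lambda t}$ from the bounds. Since $QD=D-\bar\zeta/h$,
$$r_t(y)=\big[\mathsf Ev_t(y+\xi)-v_{t+1}(y)\big]+\mathsf E\Upsilon(y+\xi)+(a_t-a_{t+1})D(y),$$
where, with $f=f(x)$,
$$\Upsilon(x)=(1-e^{f-h})v_t(f)-v_t(x)-a_t\zeta(x)/h.$$
The last term of $r_t$ is $O(\delta/h^2)$, by (2.9) and (3.2).

*First step: the bracket.* We claim that
$$\Big|v_t(y+\xi)-v_t(y)-\xi v_t'(y)-\tfrac12\xi^2v_t''(y)\Big|\le\frac{C\xi^2\min(|\xi|,h)}{h(\ell_t+y)^2}.$$
If $|\xi|\le(\ell_t+y)/4$, this follows from the bound on $v_t'''$. Otherwise $\ell_t+y\le4\min(|\xi|,h)$, and it suffices to bound the left side by $C|\xi|/h+C\xi^2\ell_t/(h(\ell_t+y)^2)$.

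The bound on the fourth derivative gives $|v_{t+1}-v_t-\frac{\sigma^2}2v_t''|(y)\le C/(h(\ell_t+y)^2)$. Hence the bracket is $O(\delta/(\ell_t+y)^2)$.

*Second step: the walls.* If $x\le h/2$, then $p(x)$ and $e^{f-h}$ are at most $e^{-h/2}$, and $0\le f-x\le q(x)$. Since $v_t'(0)=0$,
$$|\Upsilon(x)|\le\frac Ch\,q(x)\min\Big(1,\frac{|x|+q(x)}{\ell_t}\Big)+Ce^{-h/2}.$$
If $x>h/2$, we rewrite $\Upsilon(x)=(1-e^{f-h})R_t(f)-R_t(x)-a_tq(x)/h$. Here $0\le x-f\le p(x)$, so (3.3) gives
$$|\Upsilon(x)|\le\frac C{h^2}\Big(p(x)(|h-x|+p(x))+e^{-(h-x)_+/2}\Big)+Ce^{-h/2}.$$
Taking expectations with (2.6) proves (3.4).

*Third step.* We have $Q^m\hat v_t-\hat v_{t+m}=\sum_{i<m}Q^{m-1-i}r_{t+i}$. The first two terms in the bound (3.4) for $r_{t+i}$ are nonincreasing in $y$. By (2.5), their sum over the integers $y\in[0,h]$ is at most $C\delta/\ell_{t+i}\le C\delta(i+1)^{-1/2}$. By Lemma 2.2, they contribute at most
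$$C\delta\sum_{i<m}(i+1)^{-1/2}(m-i)^{-1/2}\le C\delta.$$
The third term contributes at most $Ch^{-2}\sum_{i<N}\Pi^i\check\beta\le C\delta$, again by Lemma 2.2 and (2.5). $\square$

Case (b) gives in particular
$$\big\|Q^N\phi_i-e^{-(2i+1)^2\Lambda N}\phi_i\big\|\le C_i\delta.\tag{3.6}$$

**Lemma 3.2.** *There is a constant $C_*$ such that, with $\Lambda_*=\Lambda-C_*\delta/h^2$,*
$$Q^z1\le Ce^{-\Lambda_*z}\quad(z\ge0),\qquad Q^z1\le Ce^{-\Lambda_*z}(L+\delta)\quad(z\ge N).$$

**Proof.** The number $\lambda=e^{-\Lambda N}$ is bounded away from $0$, and $L\le\phi_0\le\pi L/2$ on $[0,h]$. By Lemma 2.4 and (3.6), there is $C'\ge1$ such that
$$Q^N1\le G1/N\le C'(\phi_0+\delta),\qquad Q^N\phi_0\le\lambda\phi_0+C'\delta.$$
Let $\phi_*=\phi_0+C'\delta/\lambda$. Then
$$Q^N\phi_*\le\lambda\phi_*+(C'\delta/\lambda)Q^N1\le(\lambda+C\delta)\phi_*.$$
Hence $Q^{(i+1)N}1\le C'(\lambda+C\delta)^i\phi_*$ for all $i\ge0$. The lemma follows, since $Q^z1$ is nonincreasing in $z$. $\square$

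### 3.2. Asymptotics of $g_h$

Put $\mathcal E(z)=\delta\,(1+z/h^2)\,e^{-\Lambda_*z}$.

**Proposition 3.3.** *Uniformly in $z\ge0$,*
$$g_h(z)=\frac{2\sigma^2}{h^2}\varphi_\infty\Big(\frac{\sigma^2z}{h^2}\Big)+O\big(h^{-2}\mathcal E(z)\big).$$

**Proof.** We use case (a) and set $\Delta_t=Q^tH-\hat v_t$. Then $\|\Delta_0\|=\|H-U\|\le C\delta$, by (2.7) and (2.9). Cut $[0,z]$ into at most $1+z/h^2$ blocks $[t,t']$ of length at most $N$, and write
$$\Delta_z=Q^z\Delta_0+\sum_{[t,t']}Q^{z-t'}\big(Q^{t'-t}\hat v_t-\hat v_{t'}\big).$$
By (3.5) and Lemma 3.2, $\|\Delta_z\|\le C\mathcal E(z)$.

We now gain a factor $h^{-2}$ when integrating against $\eta$. For $t<0$, set $\Delta_t=\Delta_0$ and $r_t=k-\bar q/h$. By Lemma 2.1(i) and (2.9), the relation $\Delta_{t+1}=Q\Delta_t+r_t$ then holds for every $t\in\mathbb Z$. Iterating it on $]h/2,h]$ only, we get
$$\Delta_z=Q_\circ^N\Delta_{z-N}+\sum_{m<N}Q_\circ^m\big(\mathbf 1_{[0,h/2]}\Delta_{z-m}+\mathbf 1_{]h/2,h]}r_{z-1-m}\big).$$
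Every $\Delta_t$ on the right is $O(\mathcal E(z))$. On $]h/2,h]$, every $r_t$ on the right is at most $Ce^{-\Lambda z}h^{-2}(\delta+\check\beta)$ in absolute value, by (2.5)–(2.7) and (3.4).

Since $\sum_m\eta Q^m=\nu$, we have $\eta Q^N1\le1/N$. Also $\eta U\le C/h^2$ and $\nu\check\beta\le C\delta$. With (2.10), this gives
$$|\eta\Delta_z|\le C\mathcal E(z)\big(N^{-1}+3\eta U\big)+Ce^{-\Lambda z}h^{-2}\,\nu(\delta+\check\beta)\le Ch^{-2}\mathcal E(z).$$

Finally, $R_0=0$ on $[0,h]$, and $|\eta R_z|\le Ce^{-\Lambda z}h^{-3}$ for $z\ge1$ by (3.3) and Lemma 2.2. So, by (2.9) and Lemma 2.3,
$$j(z)=a_z\,\eta U+\eta R_z+\eta\Delta_z=\frac{\sigma^2}{2h^2}a_z+O\big(h^{-2}\mathcal E(z)\big).$$
We conclude with Lemma 2.1(ii), (3.2) and $\mathsf EW_z=\nu Q^z1\le Ce^{-\Lambda_*z}$. $\square$

## 4. Proof of Theorem 1.1

In this section $n$ is large and $h=\log n$, so that $\varepsilon=1/n$. A superscript $+$ denotes a quantity defined with $2\varepsilon$ in place of $\varepsilon$. A prime denotes a quantity defined with $\varepsilon'=h^{12}\varepsilon$, that is, with $h'=h-12\log h$. We put $n'=1/\varepsilon'$.

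### 4.1. A quenched inequality

**Lemma 4.1.** *If $0\le z\le h^4$ and $z\in2\mathbb Z+n$, then*
$$\big|P^{-z}_\omega(S_n=0)-W_zK\big|\le C\big[W_z(K^+-K)+(W_z-W_z^+)K'+h^{-4}W_z\big].$$

**Proof.** *First step: return probabilities.* Let $\kappa(m)=P^0_\omega(S_m=0)$. By reversibility and the spectral theorem, there is a probability measure $\varpi$ on $[0,1]$ such that $\kappa(m)=\int(1-u)^{m/2}\varpi(du)$ for even $m$. Hence
$$K=\int\frac{\varpi(du)}{1+(n-1)u},\qquad K^+-K\ge\frac12\int\frac{nu}{(1+nu)^2}\,\varpi(du).$$
In particular $K\le K^+\le K'$. Distinguishing $nu\le1$ from $nu>1$, we get, for even $m$,
$$|\kappa(m)-K|\le C(K^+-K)\ \text{ if }n/2\le m\le n,\qquad\kappa(m)\le CK'\ \text{ if }m\ge n'.\tag{4.1}$$

*Second step: the hitting time.* Write $P=P_\omega^{-z}$, $E=E_\omega^{-z}$, $\tau=\tau(0)$ and $M=(\tau+z)/2\in[\tau/2,\tau]$. Then $W_z=E(1-\varepsilon)^M$ and $W_z^+=E(1-2\varepsilon)^M$. Comparing integrands separately on $\{\tau\le n/2\}$ and $\{\tau>n/2\}$ gives
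$$\begin{gathered}P(\tau\le n)\le CW_z,\\ |P(\tau\le n/2)-W_z|+P(n/2<\tau\le n)\le C(W_z-W^+_z).\end{gathered}\tag{4.2}$$
These inequalities hold for every $z\ge0$.

We also claim that
$$P(n-n'<\tau\le n)\le Ch^{-4}W_z.\tag{4.3}$$
For $z\ge1$, $\tau$ is the sum of the $z$ independent passage times $\tau_x$ from $x$ to $x+1$, $-z\le x<0$. We have
$$P(\tau_x=2m+1)=\omega_xP^x_\omega\big(S_{2m}=x,\ \tau(x+1)>2m\big).$$
This is nonincreasing in $m$, by the spectral theorem for the walk killed at $x+1$. Under the tilted law $\hat P=W_z^{-1}s^{\tau+z}P$, the $\tau_x$ remain independent and keep this monotonicity. So $\hat P(\tau_x=l)\le2/l$. Conditioning on the other passage times,
$$\hat P(\tau=t)\le\sum_x\hat P(\tau=t,\ \tau_x\ge t/z)\le2z^2/t.$$
Thus $P(\tau=t)\le Cz^2W_z/n$ for $n/2\le t\le n$. Summing over $t$ proves (4.3).

*Conclusion.* By the strong Markov property, $P(S_n=0)-W_zK$ equals
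$$E[\kappa(n-\tau)-K;\ \tau\le n/2]+K\big(P(\tau\le n/2)-W_z\big)+E[\kappa(n-\tau);\ n/2<\tau\le n].$$
Split the last expectation at $\tau=n-n'$, and apply (4.1)–(4.3). $\square$

### 4.2. Effect of a change of time scale

**Lemma 4.2.** *For all $z\ge0$, $\ \mathsf E[(W_z-W_z^+)K']\le Ch^{-2}\mathcal E(z)$.*

**Outline.** Doubling $\varepsilon$ matters only when the chain is near $h$. From there, it must survive and come near $0$ for $K'$ to contribute, which costs a factor $\delta$.

**Proof.** *First step.* Let $\Theta_m=\mathsf E[K'\mid\mathcal F_{-1-m}]$. By (2.7), $\Theta_m\le Ch^{-1}(\Pi')^m\alpha(Y'_{-1-m})$. So Lemma 2.2 gives
$$\Theta_m\le Ch^{-1}(m+1)^{-1/2}\qquad(m\le2N).\tag{4.4}$$
Since $w'_x\ge w_x$, the inequality $Y_x\ge h/4$ implies $Y'_x\ge h/8$. The function $(\Pi')^m\alpha$ is nonincreasing, so
$$(\Pi')^m\alpha(h/8)\ \nu'([0,h/8])\le\nu'\alpha\le C/h.$$
With Lemma 2.3 and (2.5), we obtain
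$$\Theta_m\le Ch^{-2}\ \text{ on }\{Y_{-1-m}\ge h/4\},\qquad\Theta_0\le C\delta h^{-2}\ \text{ on }\{Y_{-1}\ge h/4\}.\tag{4.5}$$

*Second step.* Let $\Psi_m=\mathsf E[W_mK'\mid\mathcal F_{-1-m}]$ and $y=Y_{-1-m}$. We prove that
$$\Psi_m\le Ch^{-2}e^{-\Lambda_*m}(L(y)+\delta)\qquad\text{if }y>h/2.\tag{4.6}$$
If $m\ge2N$, we bound the last $N$ factors of $W_m$ by $1$. Then (4.4) gives $\Psi_m\le Ch^{-2}Q^{m-N}1(y)$, and Lemma 3.2 applies.

If $m<2N$, let $T$ be the first $x\in[-m,-1]$ such that $Y_x\le h/2$. We bound the factors of $W_m$ after time $T$ by $1$, and distinguish three events.

- If there is no such $x$, then $Y_{-1}>h/2$. The contribution is at most $C\delta h^{-2}$, by (4.5).
- The event $\{Y_T\ge h/4\}$ contributes at most $Ch^{-2}U(y)$, by (4.5) and (2.10).
- If $Y_T<h/4$, then $\xi_T<-h/4$. At each given time this has probability at most $C\delta h^{-2}$. By (4.4), the contribution is at most $C\delta h^{-3}\sum_{i<2N}(i+1)^{-1/2}\le C\delta h^{-2}$.

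Since $U\le L+C\delta$, this proves (4.6). For $y\le h/2$ we only use $\Psi_m\le Q^m1(y)\le Ce^{-\Lambda_*m}$. In both cases,
$$w_{-1-m}\Psi_m\le Ch^{-2}e^{-\Lambda_*m}\chi(y),\qquad\chi(y):=e^{y-h}(L(y)+\delta)+h^2e^{-h/2}.$$
By (2.8), $\Pi\chi\le C\check\alpha/h+\delta(1-Q1)$. Lemma 2.4 then gives $\|G\Pi\chi\|\le C\delta$.

*Third step.* By monotonicity and concavity in $\varepsilon$, we have $w_x\le w_x^+\le2w_x$. Telescoping the difference of the two products gives
$$W_z-W_z^+\le\sum_{m=0}^{z-1}\Big(\prod_{x=-z}^{-2-m}(1-w_x)\Big)w_{-1-m}W_m.$$
Therefore
$$\mathsf E[(W_z-W^+_z)K']\le Ch^{-2}\sum_{m=0}^{z-1}e^{-\Lambda_*m}\,\nu Q^{z-1-m}\Pi\chi.$$
We group the terms in blocks of length at most $N$. Since $\sum_{i\ge i_0}\nu Q^i\Pi\chi\le(\nu Q^{i_0}1)\|G\Pi\chi\|$, Lemma 3.2 shows that each block of the sum is $O(\delta e^{-\Lambda_*z})$. There are at most $1+z/h^2$ blocks. $\square$

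### 4.3. End of the proof

Assume first that $z\le h^4$. Since $K^+\le K'$,
$$W_z(K^+-K)\le W_z^+K^+-W_zK+(W_z-W_z^+)K'.$$
Taking expectations in Lemma 4.1 and using Lemma 4.2, we get
$$|\mathbb P(S_n=z)-g_h(z)|\le C|g_{h-\log2}(z)-g_h(z)|+Ch^{-2}\mathcal E(z).$$
By (3.2), the main term in Proposition 3.3 changes by $O(h^{-3}(1+z/h^2)e^{-\Lambda z})$ when $h$ is replaced by $h-\log2$. Hence, for some constant $C$,
$$|\mathbb P(S_n=z)-\Phi_n(z)|\le Ch^{-2}e^{-\Lambda z}\,\theta e^{C\theta},\qquad\theta=\delta(1+z/h^2).$$
This is the desired bound, because $\Phi_n(z)\ge ch^{-2}e^{-\Lambda z}$.

If $z>h^4$, then $\theta\ge ch$. By (4.2) and Lemma 3.2,
$$\mathbb P(S_n=z)\le C\,\mathsf EW_z\le Ch^2e^{C_*\theta}\Phi_n(z)\le Ce^{C\theta}\Phi_n(z),$$
which is enough. The finitely many small values of $n$ are covered by enlarging $C$. $\square$

## 5. Proof of Theorem 1.3

### 5.1. Moment conditions and rate

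Here $Y\sim\nu$ and $X=Y+\xi$, as in (2.2). By recurrence, $w_{-1}\to0$ a.s. as $h\to\infty$. So $\gamma(h)=\mathsf E\log(1+\rho_0w_{-1})\to0$ by dominated convergence. Lemma 2.1(iii) and (2.3) then give
$$\gamma(h)=\frac12\int_h^\infty g_u(0)\,du+O(e^{-h}),\qquad g_h(0)=\sum_{m\ge0}\varepsilon(1-\varepsilon)^m\,\mathbb P(S_{2m}=0).\tag{5.1}$$

**Proof of (i).** The hypothesis and (5.1) give $\gamma=O(1/h)$. Let $\phi$ be $C^1$ with $\phi'(h/2)=0$ and $\phi''=2\cdot\mathbf 1_{[-h,2h]}$. It is convex and $3h$-Lipschitz, so (2.2) gives
$$\mathsf E\min(\xi^2,h^2)\le3h\,\mathsf E[p(X)+q(X)]=6h\gamma=O(1).$$
Letting $h\to\infty$ proves (i). $\square$

Now assume (1.1), and let $\Omega(x)=x^2-\log^2(1+e^x)=-q(x)(2x+q(x))$. Expanding (2.2) with $\phi(x)=(x-h/2)^2$ gives
$$\sigma^2=2h\gamma+\mathsf E\big[\Omega(X)+\Omega(h-X)+2p(X)q(X)\big].\tag{5.2}$$
Since $h-Y$ is a stationary state of the chain driven by $-\xi$, the arguments below for $X$ also apply to $h-X$.

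**Proof of (ii).** By (5.1), the hypothesis gives $\sigma^2-2h\gamma=O(1/h)$. We have $\Omega(x)\ge x_-^2-Ce^{-x_+/2}$ and $\mathsf Ee^{-X_+/2}\le C\nu\alpha\le C/h$. So (5.2) gives
$$\tfrac14\,\mathsf E\big[\xi_-^2\,\nu([0,\xi_-/2])\big]\le\mathsf EX_-^2\le C/h.\tag{5.3}$$

Fix $a\ge3$. Let $\phi$ be $C^1$, zero on $[a,\infty[$, with $\phi''=\mathbf 1_{[0,a]}$. The left side of (2.2) is at most
$$\frac{\sigma^2}2\nu([0,2a])+\frac{Ca}h\sum_{i\ge2a-1}\alpha(i).$$
For large $h$ we have $\phi(x)\ge\phi(f(x))$ for all $x$. If $x\le a/4$, then $f(x)\le a/2$, and so $\phi(x)-\phi(f(x))\ge\frac a2(q(x)-p(x))$. Hence the right side of (2.2) is at least
$$\frac a2\big(\gamma-Ce^{-a/8}/h-e^{-h/2}\big).$$
Thus $\liminf_{h\to\infty}h\,\nu([0,2a])\ge ca$ for all large $a$. Fatou's lemma in (5.3) gives $\mathsf E\xi_-^3<\infty$. By symmetry, $\mathsf E\xi_+^3<\infty$. $\square$

**Proof of (iii).** Suppose that the difference is $o((\log n)^{-3})$. Let $c_0=\int_0^\infty e^{-u}\log(2u)\,du<1$. Then (5.1) gives $g_h(0)=\sigma^2h^{-2}-2c_0\sigma^2h^{-3}+o(h^{-3})$, and hence
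$$\sigma^2/\gamma-2h\longrightarrow2c_0<2.\tag{5.4}$$

Let $b\ge3$ and $\nu_0=\nu([0,b/2])$. Since $e^{f(x)}\le1+e^x$, $m$ consecutive increments equal to $-b$ bring the chain from $[0,mb]$ into $[0,\log3]\subset[0,b/2]$. Therefore $\nu([0,mb])\le2^m\nu_0$, and
$$\mathsf Ee^{-X_+/2}\le\sum_{i\ge0}e^{-ib/2}\,2^{i+2}\nu_0\le8\nu_0,\qquad\mathsf EX_-^2\ge b^2\nu_0/8.$$
There is an absolute constant $C_0$ such that $\Omega(x)-q(x)\ge\frac12x_-^2-C_0e^{-x_+/2}$. If $b^2\ge128\,C_0$, we get $\mathsf E\Omega(X)\ge\gamma$, and likewise $\mathsf E\Omega(h-X)\ge\gamma$. Then (5.2) gives $\sigma^2/\gamma-2h\ge2$, which contradicts (5.4). $\square$

### 5.2. The range

**Proof of (iv).** Here $\delta\le C/h$. Suppose that the equivalence holds uniformly for $|z|\le c(\log n)^3$. Say that a family of integers $z=z(h)$ has *type $t$* if $z/h^2\to\infty$ and $2\Lambda z/h\to t$ as $h\to\infty$. We only consider types $t\in[0,2t_0]$, where $0<t_0<1/2$ is so small that such families satisfy $z\le ch^3/2$ for large $h$. Let
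$$\mu_z=\frac{\pi h^2}{2\sigma^2}\,e^{\Lambda z}\,\eta Q^z,\qquad F(t)=\int_0^\infty e^{-u}(2u)^t\,du.$$
We shall prove that $F(2t_0)=F(t_0)^2$. This is impossible, by the strict Cauchy–Schwarz inequality.

*First step: $\mu_zH\to F(t)$ if $z$ has type $t$.* In (2.3), write $n=2ue^h$. Locally uniformly in $u\in\,]0,\infty[$, our assumption gives
$$\mathbb P(S_n=z)\sim\Phi_n(z)\sim\frac{4\sigma^2}{\pi h^2}\,e^{-\Lambda z}(2u)^t.$$
For $n\ge e^{h/2}$, Theorem 1.1 and the convexity of $x\mapsto x^{-2}$ give the domination
$$\mathbb P(S_n=z)\le C\Phi_n(z)\le Ch^{-2}e^{-\Lambda z}(2u)^{2\Lambda z/h}.$$
The terms with $n<e^{h/2}$ contribute $O(e^{-h/2})$, which is negligible because $t<1$. Hence $g_h(z)\sim\frac{4\sigma^2}{\pi h^2}e^{-\Lambda z}F(t)$. Since $j$ is nonincreasing, Lemma 2.1(ii) gives $j(z)\sim g_h(z)/2$, which is the claim.

*Second step: the profile of $\mu_z$.* For $N\le z\le ch^3$, the mass of $\mu_z$ is bounded, by $\eta Q^N1\le1/N$ and Lemma 3.2. So (3.6) gives
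$$\mu_{z+N}\phi_i=e^{-((2i+1)^2-1)\Lambda N}\mu_z\phi_i+O(C_i\delta).$$
If $z$ has type $t$, iterating shows that $\mu_z\phi_i\to0$ for each $i\ge1$. By (2.7), the Fourier series of $L$ and the first step, we then have $\mu_z\phi_0\to\pi^2F(t)/8$.

The functions $\cos((2i+1)\pi u/2)$ span a dense subspace of the continuous functions on $[0,1]$ that vanish at $1$. Against such functions, the image of $\mu_z$ under $y\mapsto y/h$ therefore converges to $F(t)\frac{\pi^2}4\cos(\pi u/2)\,du$.

*Third step.* Fix a family $z_0$ of type $t_0$, and let $\psi=e^{\Lambda z_0}Q^{z_0}H$. This function is nonincreasing, and $0\le\psi\le C(L+\delta)$ by Lemma 3.2. By Helly's theorem, along a sequence $h\to\infty$, $u\mapsto\psi(hu)$ converges to a nonincreasing function at all its continuity points.

The limit measures of the second step have no atoms. So there is a number $F_0$ such that, along this sequence, $\mu_z\psi\to F_0F(t)$ for every family $z$ of type $t\le t_0$. On the other hand, $\mu_z\psi=\mu_{z+z_0}H\to F(t+t_0)$. Taking $t=0$ gives $F_0=F(t_0)$. Taking $t=t_0$ then gives $F(2t_0)=F(t_0)^2$. $\square$

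## 6. Some estimates concerning the chain

### 6.1. Proof of Lemma 2.2

Start the chain at $Y_0=y$, and put $X_i=Y_{i-1}+\xi_i$ and $Y_i=f(X_i)$. For $\phi$ of at most quadratic growth,
$$\sum_{i=1}^m\mathsf E[\phi(X_i)-\phi(Y_{i-1})]=\mathsf E\phi(Y_m)-\phi(y)+\sum_{i=1}^m\mathsf E[\phi(X_i)-\phi(Y_i)].\tag{6.1}$$
We first bound $\Sigma=\sum_{i=1}^m\mathsf E|X_i-Y_i|$. Let $b=\min(3\sqrt m,h/4)\ge3$ and $\phi(x)=(b-x)_+^2+(x-h+b)_+^2$. Then
$$\phi(x)-\phi(f(x))\ge\tfrac b2\big(|x-f(x)|-e^{-b/2}\big).$$
Indeed, if $x\le b/2$, then $x\le f(x)\le3b/4$, and the case $x\ge h-b/2$ is symmetric. In between, the left side is nonnegative and $|x-f(x)|\le e^{-b/2}$.

The left side of (6.1) is at most $\sigma^2m$, and $0\le\phi\le b^2$ on $[0,h]$. Hence
$$\Sigma\le C(b+m/b)\le C(\sqrt m+m/h).$$

Now let $a$ be the midpoint of $I$, and take $\phi(x)=\sqrt{1+(x-a)^2}$. This function is $1$-Lipschitz and strictly convex, so $\mathsf E\phi(\cdot+\xi)-\phi\ge c\mathbf 1_I$. Thus (6.1) gives
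$$c\sum_{i<m}\Pi^i(y,I)\le\mathsf E|Y_m-y|+\Sigma\le\sigma\sqrt m+2\Sigma,$$
which is the first bound. Integrating against $\nu$, dividing by $m$ and letting $m\to\infty$ gives the second.

Finally, let $\psi\ge0$ be nonincreasing. Each $\Pi^i\psi$ is maximal at $0$, so $\Pi^i\psi(0)$ is nonincreasing in $i$. Therefore $\|\Pi^m\psi\|\le(m+1)^{-1}\sum_{i\le m}\Pi^i\psi(0)$, and the first bound concludes. $\square$

### 6.2. Proof of Lemma 2.3

Apply (2.2) to $\phi(x)=(x-a)_+^2$, with $a\in[0,h]$. We have
$$\big|\phi(y+\xi)-\phi(y)-\xi\phi'(y)-\xi^2\mathbf 1_{\{y>a\}}\big|\le\xi^2\mathbf 1_{\{|y-a|\le|\xi|\}}.$$
By Lemma 2.2, $\nu([a-u,a+u])\le C\min(1,(u+1)/h)$. So the left side of (2.2) is $\sigma^2\nu(]a,h])+O(\delta)$.

For the right side, evaluate $f,p,q$ at $X$. We have $X-f=p-q$, $0\le\phi'(f)\le2f$ and $|\phi'(f)-2(h-a)|\le2(h-f)$. Hence
$$\phi(X)-\phi(f)=2(h-a)p+O\big(q(f+q)+p(h-f+p)\big).$$
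Now $f\le|X|+q$ and $h-f\le|h-X|+p$. By (2.6), the error has expectation at most $C\nu(\beta+\check\beta)\le C\delta$. Thus
$$\sigma^2\nu(]a,h])=2(h-a)\gamma+O(\delta).$$
The case $a=0$ gives the estimate of $\gamma$. Substituting it back gives the estimate of $\nu$. $\square$

### 6.3. Proof of Lemma 2.4

Let $\psi\ge0$ be nonincreasing on $[0,\infty[$. Define a $C^1$ function $B$ on $\mathbb R$ by $B(0)=0$ and
$$B'(x)=\int_{\max(x,-1)}^h\psi(u_+)\,du\ \text{ for }x\le h,\qquad B'(x)=0\ \text{ for }x\ge h.$$
It is concave and nondecreasing, with Lipschitz constant $m_\psi=\psi(0)+\int_0^h\psi$. For $x\in[0,h]$, we have $B(x)=\int_0^h\min(x,u)\psi(u)\,du$. Also $B''\le-\psi(x)$ almost everywhere on $[x-1,x]$, so
$$\mathsf EB(x-\xi)\le B(x)-c\psi(x),\qquad c=\tfrac12\mathsf E[\min(\xi_+,1)^2]>0.$$
Since $h-f(X)\le h-X+p(X)$, (2.6) gives $Q\check B\le\check B-c\check\psi+Cm_\psi\check\alpha$. Applying $G$, we get
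$$c\,G\check\psi\le\check B+Cm_\psi\,G\check\alpha.\tag{6.2}$$

Take first $\psi=\min(\alpha,\alpha(x_0))$. As $x_0\to\infty$, $m_\psi\to0$ uniformly in $h$, by (2.5). So we can fix $x_0$ such that $Cm_\psi\le c/2$ in (6.2). Moreover $\|\check B\|\le Ch\delta$, again by (2.5).

We have $\alpha(x)\le\psi(x)+\alpha(0)e^{x_0-x}$. Since $f(y)\ge y-\log2$ on $[0,h]$,
$$1-Q1(y)\ge\tfrac12\mathsf P(\xi\ge0)\,e^{y-h},\qquad\text{so that }G(e^{\,\cdot\,-h})\le C.$$
Hence $\|G\check\alpha\|\le Ch\delta+\frac12\|G\check\alpha\|$. This norm is finite because $Q1\le1-\varepsilon$, and the first bound follows.

Finally take $\psi=1$ in (6.2). Then $\check B\le h^2L$ and $m_\psi=h+1$, which gives the second bound. $\square$
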